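\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{The product condition and cutoffs in relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Peres' cutoff criterion in relative entropy for two classes of Markov chains: chains on trees, including all birth and death chains, and conjugacy-invariant random walks, including all random walks on finite Abelian groups. In both classes, there is a cutoff exactly when the spectral gap times the entropy mixing time diverges. No bound on the degrees or on the transition probabilities is assumed. For trees, we identify the cutoff time. For groups, where the criterion is false in total variation, we obtain a window of optimal order.
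\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $K$ be an irreducible transition matrix on a finite set $V$ with $|V|\ge2$, and let $\pi$ be its stationary distribution. Write $P_t=K^t$ in discrete time, where $K$ is assumed aperiodic, and $P_t=e^{-t(I-K)}$ in continuous time. The relative entropy of a probability $\mu$ on $V$ is
\[
 D(\mu|\pi)=\sum_{y\in V}\mu(y)\log\frac{\mu(y)}{\pi(y)}.
\]
Set $D(x,t)=D(P_t(x,\cdot)|\pi)$, which is non-increasing in $t$. For $\epsilon>0$, the entropy mixing times are
\[
 T(x,\epsilon)=\min\{t\ge0: D(x,t)\le\epsilon\},\qquad T(\epsilon)=\max_{x\in V}T(x,\epsilon).
\]
In continuous time, the spectral gap $\lambda$ is the smallest non-zero eigenvalue of $I-(K+K^*)/2$, where $K^*$ is the adjoint of $K$ in $L^2(\pi)$. In discrete time, $1-\lambda$ is the second largest singular value of $K$ in $L^2(\pi)$. The two definitions agree if $K$ is reversible and lazy, that is, $K(x,x)\ge1/2$ for all $x$.

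A family of chains indexed by $n$ has an \emph{entropy cutoff} if
\[
 \lim_{n\to\infty}\frac{T_n(\epsilon)}{T_n(1)}=1,\quad\forall\epsilon\in(0,\infty).
\]
As usual, we also require $T_n(1)\to\infty$ in discrete time. Thus, the relative entropy falls from infinity to zero in a period that is negligible compared with the mixing time.

Peres proposed in 2004 that cutoffs should be detected by the \emph{product condition}, which asks that the spectral gap times the mixing time diverge. Whether this is correct depends on how convergence is measured. Chen and Saloff-Coste \cite{CS08} proved it for all reversible chains in $L^p$ with $1<p\le\infty$. In total variation, Aldous and Pak found counterexamples, and Pak's construction applies to random walks on Abelian groups. See \cite[Section 6]{CS08}. The criterion is nevertheless valid for birth and death chains, both in separation \cite{DS06} and in total variation \cite{DLP10}, and Basu, Hermon and Peres \cite{BHP17} extended the latter result to trees.

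Relative entropy lies between $L^1$ and the spaces $L^p$ with $p>1$, and none of these theorems covers it. Our aim is to decide the entropy version of Peres' question for the following two classes.
\begin{itemize}
\item[(T)] \emph{Chains on trees.} The pairs $\{x,y\}$ with $x\ne y$ and $K(x,y)>0$ are the edges of a tree. In discrete time, $K$ is lazy.
\item[(G)] \emph{Conjugacy-invariant walks.} A finite group $G$ acts transitively on $V$ from the right, and $K(x,y)=Q(\{g:xg=y\})$, where $Q$ is a probability on $G$ that is constant on conjugacy classes.
\end{itemize}
Chains in (T) are reversible. Chains in (G) need be neither reversible nor lazy. Taking $V=G$, class (G) contains every irreducible random walk on a finite Abelian group.

\begin{thm}[The product condition]\label{t-main}
Consider a family of chains in \textnormal{(T)} or in \textnormal{(G)}, in discrete or in continuous time. The following are equivalent.
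\begin{itemize}
\item[(1)] The family has an entropy cutoff.
\item[(2)] $\lambda_nT_n(\epsilon)\to\infty$ for some $\epsilon>0$.
\item[(3)] $\lambda_nT_n(\epsilon)\to\infty$ for all $\epsilon>0$.
\end{itemize}
\end{thm}

Theorem \ref{t-main} is deduced from two bounds that hold for each individual chain. For a chain in (T), fix a root $o$ such that every component of $V\setminus\{o\}$ has $\pi$-measure at most $1/2$. Every weighted tree has such a vertex. Let $S_v$ be the set consisting of $v$ and its descendants. For the chain started at $x$, let $W_t$ be the vertex closest to $o$ among those visited up to time $t$, and set
\begin{equation}\label{eq-psi}
 \ell_v=\log\frac1{\pi(S_v)},\quad \Psi(x,t)=\E_x[\ell_{W_t}],\quad
 \rho(x)=\min\{t\ge0:\Psi(x,t)\le1\}.
\end{equation}

\begin{thm}[Cutoff time on trees]\label{t-tree}
For $\epsilon>0$, there is a constant $C$, depending only on $\epsilon$, such that every chain in \textnormal{(T)} satisfies
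\[
 \left|\sqrt{\lambda T(x,\epsilon)}-\sqrt{\lambda\rho(x)}\right|\le C,\quad\forall x\in V.
\]
In particular, $|T(x,\epsilon)-\rho(x)|\le C^2/\lambda+2C\sqrt{\rho(x)/\lambda}$.
\end{thm}

\begin{thm}[Cutoff window on groups]\label{t-group}
For $\epsilon\in(0,1)$, there is a constant $C$, depending only on $\epsilon$, such that every chain in \textnormal{(G)} satisfies
\begin{equation}\label{eq-window}
 T(\epsilon)-T(1/\epsilon)\le C\left(\frac1\lambda+\frac{T(1/\epsilon)}{\log(2+\lambda T(1/\epsilon))}\right).
\end{equation}
\end{thm}

Example \ref{ex-sharp} shows that the logarithm in (\ref{eq-window}) is of the correct order, already on $\mathbb Z_2^n$. For birth and death chains, Corollary \ref{c-bd} restates the criterion in terms of the transition rates.

Entropy cutoffs have been established for specific models, such as the product chains of \cite{BLY06}. Wang and Choi \cite{WC24} showed that they are equivalent neither to total variation cutoffs nor to $L^2$-cutoffs, and gave sufficient conditions involving logarithmic Sobolev constants. For reversible chains, Hermon and Peres \cite{HP18} determined the entropy mixing time up to a constant factor by comparing the probability of remaining in a set $A$ with $1/|\log\pi(A)|$. The function $\Psi$ uses the same weights, and Theorem \ref{t-tree} gives on trees the first order precision that a cutoff requires.

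For groups, the closest result we know is due to Pedrotti and Salez \cite{PS25}. It applies to continuous time walks in (G) with symmetric support. It gives a cutoff, in entropy and in total variation, if the total variation mixing time is much larger than $t_{\mathrm{mls}}\log\log d$. Here, $t_{\mathrm{mls}}\ge1/(2\lambda)$ is the inverse modified logarithmic Sobolev constant and $1/d$ is the smallest positive entry of $K$. For the entropy cutoff, Theorem \ref{t-main} replaces this threshold with $1/\lambda$, which cannot be lowered. Further cutoff criteria are in \cite{BHS26,PS26,S24}. By Pak's example, a criterion that also implies a total variation cutoff cannot reduce to the product condition on all of (G).

Following Salez \cite{S25} and \cite{PS25}, we bound the entropy dissipation by means of a functional inequality for the law at time $t$. Those papers apply a Poincar\'e inequality to the logarithm of the density $h$. We apply an entropy inequality to $\log(1+h)$, and this removes all dependence on $d$. No claim is made here for general reversible chains or for general Cayley graphs.

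The rest of the paper has three sections. Section \ref{s-tree} proves Theorem \ref{t-tree} and determines the order of the entropy mixing time on trees. Section \ref{s-group} proves Theorem \ref{t-group}. Section \ref{s-ex} contains the proof of Theorem \ref{t-main}, two corollaries and two examples. Two elementary lemmas are left to the appendix.

\section{Cutoffs for chains on trees}\label{s-tree}

All norms are taken with respect to $\pi$. We use the convexity of $D(\cdot|\pi)$ and the standard bounds
\begin{equation}\label{eq-dv}
 \mu(g)-\log\pi(e^g)\le D(\mu|\pi)\le\log\|\mu/\pi\|_2^2,
\end{equation}
valid for any function $g$. See \cite[Chapter 4]{BLM13} for the first one; the second is Jensen's inequality. The choice $g=\mathbf 1_A\log(1/\pi(A))$ gives
\begin{equation}\label{eq-set}
 \mu(A)\log(1/\pi(A))\le D(\mu|\pi)+\log2.
\end{equation}
Until Subsection \ref{ss-cont}, $(X_t)$ is a lazy discrete time chain in (T). In particular, $\lambda\le1$.

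\subsection{Exit times and interlacing}
For $A\subset V$, let $K_A$ be the principal submatrix of $K$ indexed by $A$. A function $f$ supported on one component of $V\setminus\{o\}$ satisfies $\Var_\pi(f)\ge\|f\|_2^2/2$. Together with laziness, this shows that
\begin{equation}\label{eq-spec}
 \text{the spectrum of $K_A$ lies in $[0,1-\lambda/2]$},\quad\forall A\subset V\setminus\{o\}.
\end{equation}
For $v\ne o$, let $v'$ be the parent of $v$, let $\tau_v$ be the exit time from $S_v$, and let $\lambda_v$ be the smallest eigenvalue of $I-K_{S_v}$. By (\ref{eq-spec}) and the interlacing of the spectra of $K$ and $K_{V\setminus\{o\}}$,
\begin{equation}\label{eq-gap}
 \lambda/2\le\min_{v\ne o}\lambda_v\le\lambda.
\end{equation}

\begin{lem}\label{l-factor}
Let $v\ne o$ and $x\in S_v$. Under $\PP_x$, $\tau_v$ has the law of $d+\sum_{i=1}^NB_iY_i$, where $d$ is a positive integer, all the variables are independent, $B_i$ takes values in $\{0,1\}$, and $Y_i$ is geometric on $\{1,2,\dots\}$ with mean at most $1/\lambda_v$.
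\end{lem}
\begin{proof}
Write $S=S_v$ and $N=|S|$. Let $\gamma$ be the set of vertices on the path from $x$ to $v$, and let $d=|\gamma|$. The chain can leave $S$ only by a jump from $v$ to $v'$. As there is only one path from $x$ to $v$, Cramer's rule gives, for $0\le u\le1$,
\[
 \E_xu^{\tau_v}=uK(v,v')\,(I-uK_S)^{-1}(x,v)=c\,u^d\,\frac{\det(I-uK_{S\setminus\gamma})}{\det(I-uK_S)},
\]
where $c>0$ does not depend on $u$. Let $\alpha_1\ge\dots\ge\alpha_N$ and $\beta_1\ge\dots\ge\beta_{N-d}$ be the eigenvalues of $K_S$ and $K_{S\setminus\gamma}$, and put $\beta_i=0$ for $i>N-d$. Cauchy's interlacing theorem gives $0\le\beta_i\le\alpha_i\le1-\lambda_v$. Normalizing at $u=1$, we obtain
\[
 \E_xu^{\tau_v}=u^d\prod_{i=1}^N\frac{(1-\alpha_i)(1-\beta_iu)}{(1-\beta_i)(1-\alpha_iu)}
 =u^d\prod_{i=1}^N\left(1-q_i+q_i\frac{(1-\alpha_i)u}{1-\alpha_iu}\right),
\]
where $q_i=(\alpha_i-\beta_i)/(1-\beta_i)\in[0,1]$. This is the stated law, with $\E B_i=q_i$ and $\E Y_i=1/(1-\alpha_i)$.
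\end{proof}

\begin{rem}
On a path, spectral formulas of this kind are classical. See \cite{BS87,GMZ12} for passage times, and \cite{CS14} for the determinants of subchains and the interlacing of their zeros.
\end{rem}

The next lemma uses the concentration of the hitting time of the root, as is done for total variation in \cite{BHP17}.

\begin{lem}\label{l-root}
Let $\tau$ be the hitting time of $o$. If $D(x,t)\le M$, then
\[
 \sqrt{\lambda\E_x\tau}\le\sqrt{\lambda t}+\sqrt{8M+9}+4.
\]
\end{lem}
\begin{proof}
We may assume $x\ne o$. Let $s=\lceil8(M+1)/\lambda\rceil$ and $\mu=P_t(x,\cdot)$. The laws of $(X_0,\dots,X_s)$ under $\PP_\mu$ and $\PP_\pi$ have relative entropy $D(x,t)$. By (\ref{eq-spec}), $\PP_\pi(\tau>s)\le e^{-\lambda s/2}$. Applying (\ref{eq-set}) to these two laws yields
\[
 \PP_x(\tau>t+s)\le\PP_\mu(\tau>s)\le\frac{2(M+\log2)}{\lambda s}\le\frac14.
\]
A geometric variable satisfies $\E Y^2\le2(\E Y)^2$, so Lemma \ref{l-factor} and (\ref{eq-gap}) give $\Var_x(\tau)\le4\E_x\tau/\lambda$. Chebyshev's inequality now forces $\E_x\tau-4\sqrt{\E_x\tau/\lambda}\le t+s$. Hence, $\sqrt{\lambda\E_x\tau}\le\sqrt{\lambda(t+s)}+4$. The lemma follows since $\lambda s\le8M+9$.
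\end{proof}

Let $[x,o)$ denote the path from $x$ to $o$ with $o$ removed. Since $\ell_o=0$, telescoping in (\ref{eq-psi}) gives
\begin{equation}\label{eq-psi2}
 \Psi(x,t)=\sum_{v\in[x,o)}(\ell_v-\ell_{v'})\,\PP_x(\tau_v>t).
\end{equation}
The coefficients are positive but can be arbitrarily large. For this reason, we need to compare the tails of $\tau_v$ at two different times, however small these tails are.

\begin{prop}\label{p-half}
For any integer $a\ge\max\{\E_x\tau,2/\lambda\}$, there is an integer $a'\ge a$ such that
\[
 \sqrt{\lambda a'}\le\sqrt{\lambda a}+50,\qquad\Psi(x,a')\le\Psi(x,a)/2.
\]
\end{prop}
\begin{proof}
Let $a'=a+4\lceil16\sqrt{2a/\lambda}\rceil$. Then $a'\le a+100\sqrt{a/\lambda}$, which gives the first inequality. For $v\in[x,o)$, one has $\E_x\tau_v\le\E_x\tau\le a$. By Lemma \ref{l-factor} and Lemma \ref{l-tail} with $\kappa=2/\lambda$, we get $\PP_x(\tau_v>a')\le\PP_x(\tau_v>a)/2$. Now use (\ref{eq-psi2}).
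\end{proof}

\subsection{Comparing the entropy with $\Psi$}
Write $k_t(x,y)=K^t(x,y)/\pi(y)$.

\begin{lem}\label{l-local}
For $v\in V$ and $m\ge2/\lambda$, one has $\|k_m(v,\cdot)\|_2^2\le4/\pi(S_v)$.
\end{lem}
\begin{proof}
The chain cannot leave $S_v\setminus\{v\}$ without visiting $v$. By (\ref{eq-spec}), the stationary chain therefore visits $v$ by time $m$ with probability at least $\pi(S_v)(1-e^{-\lambda m/2})\ge\pi(S_v)/2$. The eigenvalues of $K$ are non-negative, so $K^j(v,v)$ is non-increasing in $j$. Counting the visits of the stationary chain to $v$ up to time $2m$, we find
\[
 (2m+1)\pi(v)\ge\frac{\pi(S_v)}2\sum_{j=0}^mK^j(v,v)\ge\frac{\pi(S_v)}2(m+1)K^{2m}(v,v).
\]
It remains to note that $\|k_m(v,\cdot)\|_2^2=k_{2m}(v,v)$.
\end{proof}

\begin{prop}\label{p-compare}
Let $x\in V$ and $t\ge0$.
\begin{itemize}
\item[(1)] $\Psi(x,t)\le2D(x,t)+2$.
\item[(2)] For $b\ge0$ and any integer $s\ge(b+3)/\lambda$,
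\[
 D(x,t+s)\le(15+6b)\Psi(x,t)+5e^{-b}.
\]
\end{itemize}
\end{prop}
\begin{proof}
For (1), let $g(y)$ be the largest $\ell_v$ over the vertices $v\in[x,o)\cup\{o\}$ with $y\in S_v$. These sets $S_v$ are nested, so $\pi(g\ge z)\le e^{-z}$ for $z\ge0$. Hence, $\pi(e^{g/2})\le2$. Since $X_t\in S_{W_t}$, we have $g(X_t)\ge\ell_{W_t}$, and (1) follows from (\ref{eq-dv}) applied to $g/2$.

For (2), let $J=\lceil\ell_{W_t}\rceil$ and $p_j=\PP_x(J=j)$. As $\ell_v\ge\log2$ for $v\ne o$, one has $\E_xJ\le3\Psi(x,t)$. When $p_j>0$, let $\mu_j$ be the law of $X_{t+s}$ given $J=j$.

Let $v_j$ be the first vertex on the path from $x$ to $o$ with $\ell_{v_j}\le j$. Then $\{J\le j\}$ is the event that $v_j$ is visited by time $t$. By the strong Markov property, $\PP_x(J\le j,X_{t+s}\in\cdot)$ is a combination of the measures $K^m(v_j,\cdot)$, $m\ge s$, with non-negative weights of sum at most $1$. This measure dominates $p_j\mu_j$. Thus, Lemma \ref{l-local} and (\ref{eq-dv}) give
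\[
 D(\mu_j|\pi)\le\log(4e^j/p_j^2)\le3j+2\log(1/p_j),\quad\forall j\ge1.
\]
The measure $\mu_0$ is a mixture of the measures $K^m(o,\cdot)$, $m\ge s$. For $m_0=\lceil2/\lambda\rceil\le3/\lambda$, Lemma \ref{l-local} gives $\|k_{m_0}(o,\cdot)-1\|_2^2\le3$. Therefore,
\[
 D(\mu_0|\pi)\le3e^{-2\lambda(s-m_0)}\le3e^{-b}.
\]
Finally, $p\log(1/p)\le pz+e^{-z}$ for $p>0$ and all real $z$. Taking $z=j+b$ and using convexity, we obtain
\[
 D(x,t+s)\le\sum_jp_jD(\mu_j|\pi)\le3e^{-b}+(5+2b)\E_xJ+2e^{-b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tree} in discrete time]
We claim that, whenever $D(x,t)\le M$, there is a time $t'$ such that
\begin{equation}\label{eq-claim}
 \sqrt{\lambda t'}\le\sqrt{\lambda t}+C(M,\epsilon),\quad\Psi(x,t')\le1,\quad D(x,t')\le\epsilon.
\end{equation}
Let $a_0=\lceil\max\{t,\E_x\tau,2/\lambda\}\rceil$. Lemma \ref{l-root} gives $\sqrt{\lambda a_0}\le\sqrt{\lambda t}+C(M)$, and Proposition \ref{p-compare}(1) gives $\Psi(x,a_0)\le2M+2$. After $k$ applications of Proposition \ref{p-half}, we reach a time $a_k$ with
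\[
 \sqrt{\lambda a_k}\le\sqrt{\lambda a_0}+50k,\qquad\Psi(x,a_k)\le2^{-k}(2M+2).
\]
Choose $b\ge0$ with $5e^{-b}\le\epsilon/2$, and then $k$ with $(15+6b)2^{-k}(2M+2)\le\min\{1,\epsilon/2\}$. By Proposition \ref{p-compare}(2), $t'=a_k+\lceil(b+3)/\lambda\rceil$ satisfies (\ref{eq-claim}).

Taking $t=T(x,\epsilon)$ and $M=\epsilon$ in (\ref{eq-claim}) shows that $\sqrt{\lambda\rho(x)}\le\sqrt{\lambda T(x,\epsilon)}+C$. By Proposition \ref{p-compare}(2) with $b=0$, we may also take $t=\rho(x)+\lceil3/\lambda\rceil$ and $M=20$. This gives $\sqrt{\lambda T(x,\epsilon)}\le\sqrt{\lambda\rho(x)}+C$.
\end{proof}

\subsection{The order of the mixing time}
Set
\begin{equation}\label{eq-HL}
 H=\max_x\E_x\tau=\max_x\sum_{v\in[x,o)}\frac{\pi(S_v)}{\pi(v)K(v,v')},\qquad
 \Lambda=\max_{v\ne o}\frac{\log(1+\ell_v)}{\lambda_v},
\end{equation}
where we have used the standard formula for mean hitting times on a tree.

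\begin{thm}\label{t-order}
For $\epsilon>0$, there is a constant $C$, depending only on $\epsilon$, such that every chain in \textnormal{(T)} satisfies
\[
 (H+\Lambda)/C\le T(\epsilon)+1/\lambda\le C(H+\Lambda).
\]
\end{thm}
\begin{proof}[Proof in discrete time]
If $Y$ is geometric with mean $m$ and $0\le m\theta\le1/2$, then
\[
 \E e^{\theta Y}=[1-m(1-e^{-\theta})]^{-1}\le1+2m\theta.
\]
With $\theta=\lambda_v/2$, Lemma \ref{l-factor} gives $\E_xe^{\lambda_v\tau_v/2}\le e^{\lambda_vH}$ for $x\in S_v$. Consequently, $\PP_x(\tau_v>t)\le(1+\ell_v)^{-2}$ for $t\ge2H+4\Lambda$. For such $t$, (\ref{eq-psi2}) yields $\Psi(x,t)\le\int_0^\infty(1+z)^{-2}dz=1$. Hence, $\rho(x)\le2H+4\Lambda+1$. Since $1\le1/\lambda\le2\Lambda$ by (\ref{eq-gap}), the upper bound follows from Theorem \ref{t-tree}.

For the lower bound, let $t=T(\epsilon)$. Lemma \ref{l-root} gives $H\le C(t+1/\lambda)$. Fix $v\ne o$. Laziness implies $\lambda_v\le1/2$, so some row of $K_{S_v}^t$ has sum at least $(1-\lambda_v)^t\ge e^{-2\lambda_vt}$. By (\ref{eq-set}), $e^{-2\lambda_vt}\ell_v\le\epsilon+1$. Thus, $\log(1+\ell_v)\le2\lambda_vt+\log(2+\epsilon)$, and (\ref{eq-gap}) gives $\Lambda\le2t+2\log(2+\epsilon)/\lambda$.
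\end{proof}

\subsection{Continuous time}\label{ss-cont}
Consider a continuous time chain in (T). For $0<\delta\le1/2$, the matrix $K^{(\delta)}=I+\delta(K-I)$ is lazy and has the same stationary distribution and root as $K$. Its parameters are $\delta\lambda$, $H/\delta$ and $\Lambda/\delta$. As $\delta\to0$, its functions $D$ and $\Psi$ at time $\lfloor t/\delta\rfloor$ converge to $D(x,t)$ and $\Psi(x,t)$.

The two limits are continuous and non-increasing, are analytic for $t>0$, and vanish at infinity. They are therefore strictly decreasing where they are positive. It follows that $\delta T^{(\delta)}(x,\epsilon)\to T(x,\epsilon)$ and $\delta\rho^{(\delta)}(x)\to\rho(x)$. The inequalities in Theorems \ref{t-tree} and \ref{t-order} are invariant under a rescaling of time, so they pass to the limit. This completes both proofs.

\section{Cutoffs for conjugacy-invariant walks}\label{s-group}

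In this section, the chain is in (G), so $\pi$ is uniform. Since $K$ commutes with the action of $G$, $D(x,t)$ does not depend on $x$, and we denote it by $D(t)$. Fix $x_0\in V$ and write
\[
 \mu_t=P_t(x_0,\cdot),\qquad h_t=\mu_t/\pi,\qquad\phi(u)=\log(1+u).
\]
For a probability $\mu$ and a function $F\ge0$, let $\Ent_\mu(F)=\mu(F\log F)-\mu(F)\log\mu(F)$. We need three facts from \cite[Chapter 4]{BLM13}. The first two are the bounds
\begin{equation}\label{eq-ent}
 \mu(Fg)-\mu(F)\log\mu(e^g)\le\Ent_\mu(F)\le\mu\big(F\log(F/c)-F+c\big),
\end{equation}
valid for any function $g$ and any $c>0$. The third is subadditivity. If $F\ge0$ is a function of independent variables $\xi_1,\dots,\xi_m$, then $\Ent(F)\le\sum_i\E[\Ent_i(F)]$, where $\Ent_i$ is taken in $\xi_i$ with the other variables fixed.

\subsection{A lower bound on the entropy dissipation}
The group structure enters the proof of Theorem \ref{t-group} through the following proposition.

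\begin{prop}\label{p-diss}
In discrete time, for $m\ge1$,
\[
 \Ent_{\mu_m}(\phi(h_m))\le2m\,[D(m-1)-D(m)].
\]
In continuous time, for $t>0$, $\Ent_{\mu_t}(\phi(h_t))\le-2tD'(t)$.
\end{prop}
\begin{proof}
Let $F=\phi(h_m)$, and realize $\mu_m$ as the law of $x_0\xi_1\cdots\xi_m$, where the $\xi_i$ are independent with law $Q$. Fix $i$, and put $A=\xi_1\cdots\xi_{i-1}$ and $B=\xi_{i+1}\cdots\xi_m$. Then
\[
 x_0A\xi_iB=(x_0AB)(B^{-1}\xi_iB).
\]
Given the variables other than $\xi_i$, the element $B^{-1}\xi_iB$ has law $Q$. Moreover, $x_0AB$ has law $\mu_{m-1}$. Subadditivity therefore gives
\[
 \Ent_{\mu_m}(F)\le m\sum_x\mu_{m-1}(x)\Ent_{K(x,\cdot)}(F).
\]
Below, we sum over the pairs with $\mu_{m-1}(x)K(x,y)>0$. For these pairs, $h_{m-1}(x)$ and $h_m(y)$ are positive. Apply the upper bound in (\ref{eq-ent}) with $c=\phi(h_{m-1}(x))$, and then Lemma \ref{l-phi}, to get
\[
 \Ent_{\mu_m}(F)\le2m\sum_{x,y}\mu_{m-1}(x)K(x,y)
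 \left[\frac{h_m(y)}{h_{m-1}(x)}-1+\log\frac{h_{m-1}(x)}{h_m(y)}\right].
\]
By stationarity, the first term in the bracket contributes at most $\pi(h_m)=1$ to the sum. The second contributes $-1$, and the third contributes $D(m-1)-D(m)$. This proves the discrete time bound.

In continuous time, $P_{t/m}$ is the transition matrix of a walk in (G), because convolution powers of $Q$ are constant on conjugacy classes. Hence,
\[
 \Ent_{\mu_t}(\phi(h_t))\le2m\,[D(t-t/m)-D(t)],\quad\forall m\ge1.
\]
Letting $m\to\infty$ finishes the proof.
\end{proof}

Next, suppose that the total variation distance is small while the relative entropy is not. The entropy is then carried by an unlikely event, and this makes the left side in Proposition \ref{p-diss} large.

\begin{lem}\label{l-rare}
Let $\epsilon\in(0,1)$ and $L\ge8/\epsilon$. If a probability $\mu=h\pi$ satisfies $D(\mu|\pi)\ge\epsilon$ and $2\|\mu-\pi\|_{\TV}\le e^{-L}$, then
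\[
 \Ent_\mu(\phi(h))\ge\tfrac12L\,D(\mu|\pi).
\]
\end{lem}
\begin{proof}
Write $D=D(\mu|\pi)$, $F=\phi(h)$ and $A=\{h>2\}$. Recall that $\|\mu-\pi\|_{\TV}=\pi((h-1)^+)$. One has $h\le2(h-1)$ on $A$, and $h\log h\le2(h-1)^+$ off $A$. Thus,
\[
 \mu(A)\le e^{-L},\qquad D\le\mu(F\mathbf 1_A)+e^{-L}.
\]
Also, $\mu(F)=D+\mu(\log(1+1/h))\le D+1$. For $g=L\mathbf 1_A$, we have $\mu(e^g)\le2$, and the lower bound in (\ref{eq-ent}) gives
\[
 \Ent_\mu(F)\ge L(D-e^{-L})-(D+1).
\]
The lemma follows since $e^{-L}\le1/L\le D/8$ and $D+1\le2D/\epsilon\le LD/4$.
\end{proof}

\subsection{Bounding the window}
The spectral gap is used in the next lemma, which is a form of an estimate of Salez \cite{S24}. We include its short proof.

\begin{lem}\label{l-tv}
If $D(t)\le M$, then $\|\mu_{t+s}-\pi\|_{\TV}\le(M+2)/(\lambda s)$ for $s>0$.
\end{lem}
\begin{proof}
Let $A=\{h_t>e^{\lambda s}\}$. Since $u\log u\ge-1$, one has $\mu_t(A)\le(M+1)/(\lambda s)$. The function $f=h_t\mathbf 1_{A^c}$ satisfies $\|f\|_2^2\le e^{\lambda s}$, so
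\[
 \|P_s^*f-\pi(f)\|_2\le e^{-\lambda s}\|f\|_2\le e^{-\lambda s/2}\le2/(\lambda s).
\]
As $h_{t+s}=P_s^*h_t$, it follows that $\|h_{t+s}-1\|_1\le2\mu_t(A)+2/(\lambda s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-group}]
Set $M=1/\epsilon$, $t=T(M)$ and $R=\max\{(2M+4)^2,e^{16M^2}\}$. Define
\[
 s=\frac{R+\sqrt{\lambda t}}\lambda,\qquad L=\log\frac{\lambda s}{2M+4},\qquad u=t+s,\qquad r=\frac{8M^2u}L,
\]
where $s$ and $r$ are rounded up to integers in discrete time. The choice of $R$ ensures that
\[
 L\ge\tfrac12\log(\lambda s)\ge\max\left\{8M^2,\tfrac14\log(2+\lambda t)\right\}.
\]
In particular, $r\le u$. By Lemma \ref{l-tv}, $2\|\mu_z-\pi\|_{\TV}\le e^{-L}$ at all times $z\ge u$.

Suppose that $D(u+r)>\epsilon$. Then Lemma \ref{l-rare} applies throughout $[u,u+r]\subset[u,2u]$. By Proposition \ref{p-diss}, $D$ decreases on this interval by at least $\epsilon L/(8u)$ per unit of time. This gives
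\[
 M\ge D(u)>\frac{\epsilon Lr}{8u}\ge M,
\]
which is impossible. Hence, $T(\epsilon)-t\le s+r$. Each rounding costs at most $1/\lambda$, so
\[
 s+r\le C(\epsilon)\left(\frac1\lambda+\sqrt{\frac t\lambda}+\frac t{\log(2+\lambda t)}\right).
\]
The middle term is at most a universal multiple of the sum of the other two, and (\ref{eq-window}) follows.
\end{proof}

\section{The cutoff criterion and some examples}\label{s-ex}

\begin{proof}[Proof of Theorem \ref{t-main}]
In class (T), Theorem \ref{t-tree} gives $\sqrt{\lambda T(\delta)}\le\sqrt{\lambda T(1/\delta)}+C(\delta)$ for $\delta\in(0,1)$. Hence, (\ref{eq-window}) holds in both classes.

Assume (2), and let $0<\delta<\min\{\epsilon,1\}$. Then $\lambda_nT_n(\delta)\to\infty$. By (\ref{eq-window}), this implies first that $\lambda_nT_n(1/\delta)\to\infty$, and then that $T_n(\delta)/T_n(1/\delta)\to1$. Since $\delta$ is arbitrarily small, and $\lambda_n\le1$ in discrete time, both (1) and (3) follow. Clearly, (3) implies (2).

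To prove that (1) implies (2), observe that $K$ is normal in both classes. In (G), this holds because $K$ and $K^*$ are given by central elements of the group algebra. Thus, $P_t$ has an eigenfunction of mean zero whose eigenvalue $\beta_t$ has modulus $e^{-\lambda t}$ in continuous time and $(1-\lambda)^t$ in discrete time. Evaluating this eigenfunction at a point where its modulus is largest, and using Pinsker's inequality, we get
\begin{equation}\label{eq-lower}
 |\beta_t|\le2\max_x\|P_t(x,\cdot)-\pi\|_{\TV}\le\max_x\sqrt{2D(x,t)}.
\end{equation}
Let $\epsilon<1/2$ and $c_\epsilon=\frac12\log\frac1{2\epsilon}$. In continuous time, (\ref{eq-lower}) gives $\lambda T(\epsilon)\ge c_\epsilon$. In discrete time, it gives $\lambda T(\epsilon)\ge\frac12\min\{T(\epsilon),c_\epsilon\}$, because $1-e^{-z}\ge\frac12\min\{1,z\}$ for $z\ge0$. Under (1), it follows that $\liminf_n\lambda_nT_n(1)\ge c_\epsilon/2$. Now let $\epsilon\to0$.
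\end{proof}

\begin{cor}
In classes \textnormal{(T)} and \textnormal{(G)}, a worst case total variation cutoff (with diverging mixing time in discrete time) implies an entropy cutoff.
\end{cor}
\begin{proof}
As above, the first inequality in (\ref{eq-lower}) gives the product condition in total variation. The second then gives $\lambda_nT_n(1/8)\to\infty$.
\end{proof}

Consider now a birth and death chain on $\{0,\dots,n\}$, so that $o$ is a median of $\pi$. Put $\nu_l=\pi(l)K(l,l+1)$ and
\[
 b_j=\max_{i\le j}\pi([0,i])\sum_{l=i}^j\frac1{\nu_l}\quad\text{for }j<o,\qquad
 b_j=\max_{i\ge j}\pi([i,n])\sum_{l=j-1}^{i-1}\frac1{\nu_l}\quad\text{for }j>o.
\]
The discrete Hardy inequality \cite{M99} states that $b_j\le1/\lambda_j\le4b_j$. Combining this with (\ref{eq-gap}) and Theorems \ref{t-main} and \ref{t-order}, we obtain a criterion that involves only the rates.

\begin{cor}[Birth and death chains]\label{c-bd}
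A family of lazy or continuous time birth and death chains has an entropy cutoff if and only if
\[
 \frac{H+\max_{j\ne o}b_j\log(1+\ell_j)}{\max_{j\ne o}b_j}\to\infty,
\]
where $\ell_j$ and $H$ are given by \textnormal{(\ref{eq-psi})} and \textnormal{(\ref{eq-HL})}.
\end{cor}

In the examples, $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants.

\begin{ex}[Strongly biased walks]
On $\{0,\dots,n\}$, let $K(i,i+1)=1/4$ and $K(i+1,i)=e^{-a_n}/4$ for $0\le i<n$, where $a_n\ge1$. Then $\pi(i)$ is proportional to $e^{a_ni}$ and $o=n$. One finds $b_j\asymp1$ uniformly in $j$, $H\asymp n$ and $\Lambda\asymp\log(1+na_n)$. Hence, there is an entropy cutoff at a time of order $n+\log a_n$. The total variation mixing time is $O(n)$, by Lemma \ref{l-local} and the bound on $H$. The two mixing times can therefore be of different orders.
\end{ex}

\begin{ex}[Optimality of the window]\label{ex-sharp}
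We use a variant of Pak's construction, in continuous time, on $V=G=\mathbb Z_2^n$. Choose $g_1,\dots,g_{8n}$ independently and uniformly in $G$. By Hoeffding's inequality, a given non-trivial character has average above $1/2$ on these points with probability at most $e^{-n}$. Since $2^ne^{-n}<1$, we may fix the $g_i$ so that their empirical measure $Q_0$ drives a walk with spectral gap at least $1/2$.

At time $t$, this walk is a function of the parities of $8n$ independent Poisson variables with mean $t/(8n)$. Hence, there is a universal $c>0$ such that its law $\mu^0_t$ has Shannon entropy at most $(n/2)\log2$ for $t\le cn$.

For large $n$, let $a=2\log n/(cn)$ and $Q=(1-a)Q_0+a\pi$. The walk driven by $Q$ has $1/2\le\lambda\le2$, and its law at time $t$ is $e^{-at}\mu^0_{(1-a)t}+(1-e^{-at})\pi$. The Shannon entropy of a mixture of two laws exceeds the weighted average of their entropies by at most $\log2$. Together with convexity, this gives
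\[
 \left(\tfrac12ne^{-at}-1\right)\log2\le D(t)\le ne^{-at},\quad\forall t\le cn.
\]
It follows that $T(1)\ge(\log n-2)/a$ and, for fixed $\epsilon>0$ and large $n$, that $T(1/\epsilon)\le\log(n\epsilon)/a$. Thus, $T(1)\asymp n$ and, for $\epsilon<e^{-2}$,
\[
 T(\epsilon)-T(1/\epsilon)\ge\frac{\log(1/\epsilon)-2}a\asymp\frac n{\log n}.
\]
This matches the right side of (\ref{eq-window}).
\end{ex}

\appendix

\section{Auxiliary lemmas}

\begin{lem}\label{l-tail}
Let $U=d+\sum_{i=1}^NB_iY_i$, where $d\ge0$ is an integer, all the variables are independent, $B_i$ takes values in $\{0,1\}$, and $Y_i$ is geometric on $\{1,2,\dots\}$ with mean $m_i\le\kappa$. Let $a\ge\max\{\E U,\kappa\}$ be an integer and let $w=\lceil16\sqrt{\kappa a}\rceil$. Then
\[
 \PP(U>a+4w)\le\tfrac12\PP(U>a).
\]
\end{lem}
\begin{proof}
Note that $w\ge16\kappa$, so $\delta:=\kappa(a+2w)/w^2\le1/256+1/8<1/7$. Given $B=(B_i)$, the variable $U$ has mean $Z=d+\sum_im_iB_i$ and variance at most $\kappa Z$. We treat small and large values of $Z$ separately.

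First, fix $B$ with $Z\le a+2w$, and let $R(k)=\PP(U>k|B)$ for $k\in\mathbb Z$. Geometric laws are log-concave, and convolution preserves log-concavity. Hence, the conditional law of $U$ and its tail $R$ are log-concave. For $u=\min\{a,\lfloor Z\rfloor-w\}$, this gives
\[
 R(a+4w)R(u)\le R(a)R(u+4w).
\]
Since $u\le Z-w$ and $u+4w\ge Z+w$, Chebyshev's inequality yields $R(u)\ge1-\delta$ and $R(u+4w)\le\delta$. Averaging over $B$, we get
\begin{equation}\label{eq-small}
 \PP(U>a+4w,\ Z\le a+2w)\le\frac\delta{1-\delta}\PP(U>a).
\end{equation}

Next, let $b=a+w$, $f(z)=(z-b)^+$, $q_i=\E B_i$ and $Z_i=Z-m_iB_i$. Using $\E Z\le a$ and independence, we have
\begin{align*}
 w\,\E f(Z)&\le\E[(Z-\E Z)f(Z)]=\sum_im_iq_i(1-q_i)\,\E[f(Z_i+m_i)-f(Z_i)]\\
 &\le\sum_im_i^2q_i\,\PP(Z_i+m_i>b)=\sum_im_i^2\,\E[B_i\mathbf 1_{\{Z>b\}}]\\
 &\le\kappa\,\E[Z\mathbf 1_{\{Z>b\}}]=\kappa\,\E f(Z)+\kappa b\,\PP(Z>b).
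\end{align*}
By Markov's inequality, this implies
\[
 \PP(Z>a+2w)\le\frac{\kappa b}{w(w-\kappa)}\PP(Z>b)\le2\delta\,\PP(Z>b).
\]
On $\{Z>b\}$, Chebyshev's inequality gives $\PP(U\le a|B)\le\kappa Z/(Z-a)^2\le\kappa b/w^2\le\delta$, because $z/(z-a)^2$ is decreasing for $z>a$. Hence, $(1-\delta)\PP(Z>b)\le\PP(U>a)$, and
\begin{equation}\label{eq-large}
 \PP(Z>a+2w)\le\frac{2\delta}{1-\delta}\PP(U>a).
\end{equation}
Adding (\ref{eq-small}) and (\ref{eq-large}) proves the lemma, as $3\delta/(1-\delta)<1/2$.
\end{proof}

\begin{lem}\label{l-phi}
Let $\phi(u)=\log(1+u)$. For $a,b>0$,
\[
 \phi(b)\log\frac{\phi(b)}{\phi(a)}-\phi(b)+\phi(a)\le2\left(\frac ba-1+\log\frac ab\right).
\]
\end{lem}
\begin{proof}
Let $s=|\log(b/a)|$. The left side equals $I=\int_a^b\phi'(u)\log[\phi(u)/\phi(a)]\,du$. Since $\phi$ increases and $\phi(u)/u$ decreases, $|\log[\phi(u)/\phi(a)]|\le|\log(u/a)|$. As $\phi'(u)\le1/u$, we obtain $I\le s^2/2$. If $b\ge a$, the right side is $2(e^s-1-s)\ge s^2$, and the lemma holds.

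If $b<a$, then also $I\le\phi(a)-\phi(b)\le s$. Therefore,
\[
 I\le\frac{s^2}{\max\{2,s\}}\le\frac{2s^2}{2+s}\le2(e^{-s}-1+s),
\]
where the last step is equivalent to the elementary bound $e^{-s}\ge(2-s)/(2+s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLY06}
J.~Barrera, B.~Lachaud and B.~Ycart.
\newblock Cut-off for $n$-tuples of exponentially converging processes.
\newblock {\em Stochastic Process. Appl.}, 116:1433--1446, 2006.

\bibitem{BHP17}
R.~Basu, J.~Hermon and Y.~Peres.
\newblock Characterization of cutoff for reversible Markov chains.
\newblock {\em Ann. Probab.}, 45:1448--1487, 2017.

\bibitem{BHS26}
G.~Blachar, J.~Hermon and J.~Salez.
\newblock Cutoff on abelian groups.
\newblock arXiv:2611.23180, 2026.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\newblock {\em Concentration inequalities}.
\newblock Oxford University Press, 2013.

\bibitem{BS87}
M.~Brown and Y.-S. Shao.
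\newblock Identifying coefficients in the spectral representation for first passage time distributions.
\newblock {\em Probab. Engrg. Inform. Sci.}, 1:69--74, 1987.

\bibitem{CS08}
G.-Y. Chen and L.~Saloff-Coste.
\newblock The cutoff phenomenon for ergodic Markov processes.
\newblock {\em Electron. J. Probab.}, 13:26--78, 2008.

\bibitem{CS14}
G.-Y. Chen and L.~Saloff-Coste.
\newblock Spectral computations for birth and death chains.
\newblock {\em Stochastic Process. Appl.}, 124:848--882, 2014.

\bibitem{DS06}
P.~Diaconis and L.~Saloff-Coste.
\newblock Separation cut-offs for birth and death chains.
\newblock {\em Ann. Appl. Probab.}, 16:2098--2122, 2006.

\bibitem{DLP10}
J.~Ding, E.~Lubetzky and Y.~Peres.
\newblock Total variation cutoff in birth-and-death chains.
\newblock {\em Probab. Theory Related Fields}, 146:61--85, 2010.

\bibitem{GMZ12}
Y.~Gong, Y.-H. Mao and C.~Zhang.
\newblock Hitting time distributions for denumerable birth and death processes.
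\newblock {\em J. Theoret. Probab.}, 25:950--980, 2012.

\bibitem{HP18}
J.~Hermon and Y.~Peres.
\newblock A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities.
\newblock {\em Probab. Theory Related Fields}, 170:769--800, 2018.

\bibitem{M99}
L.~Miclo.
\newblock An example of application of discrete Hardy's inequalities.
\newblock {\em Markov Process. Related Fields}, 5:319--330, 1999.

\bibitem{PS25}
F.~Pedrotti and J.~Salez.
\newblock A new cutoff criterion for non-negatively curved chains.
\newblock arXiv:2501.13079, 2025.

\bibitem{PS26}
F.~Pedrotti and J.~Salez.
\newblock The local product condition implies cutoff.
\newblock arXiv:2607.05345, 2026.

\bibitem{S24}
J.~Salez.
\newblock Cutoff for non-negatively curved Markov chains.
\newblock {\em J. Eur. Math. Soc.}, 26:4375--4392, 2024.

\bibitem{S25}
J.~Salez.
\newblock Cutoff for non-negatively curved diffusions.
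\newblock arXiv preprint, 2025.

\bibitem{WC24}
Y.~Wang and M.~C.~H. Choi.
\newblock Information-theoretic classification of the cutoff phenomenon in Markov processes.
\newblock arXiv:2407.06982, 2024.

\end{thebibliography}

\end{document}
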